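\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bone}{\mathbf 1}
\newcommand{\DD}{\mathscr D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
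\newcommand{\cN}{\mathcal N}
\newcommand{\far}{\mathrm f}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Loopy L\'evy limits and enhanced diffusion\\ for a tracer in a dilute suspension of swimmers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the advection equation
\[
\dot X=\sum_i Q_i\,u(z_i-te+Q_i^TX)
\]
for a passive tracer in $\R^3$, stirred by a Poisson gas of straight swimmers of density $\rho$. The flow $u$ of a swimmer decays like $|x|^{-2}$ and is not truncated.

The standard theory of enhanced diffusion in active suspensions replaces $X$ by a sum of independent two-body displacements. We prove that this replacement is valid as $\rho\to0$ on the kinetic time scale $\rho^{-1}$. Under a condition on stagnation points, it remains valid for a number of mean free times that grows like a power of $\rho^{-1}$.

We then find the scaling limits for every force dipole. If the dipole is symmetric about the swimming direction, the kinetic limit is a L\'evy process with an explicit Brownian part and with jumps decorated by loops. At longer times the limit is Brownian, and its diffusivity is the sum of those predicted by Thiffeault and Childress and by Pushkin and Yeomans. For all other dipoles the tracer is superdiffusive, with normalisation $(\rho t\log t)^{1/2}$.
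\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Small particles spread much faster in a suspension of swimming bacteria or algae than in still water~\cite{WL,LGGPG,JMSMP}. In dilute suspensions, their paths contain loops, their displacements are far from Gaussian, and the gain in diffusivity is proportional to the density of swimmers. These observations are explained by a theory~\cite{TC,LTC,PY,Th,KSCB,Baule} in which the tracer meets the swimmers one at a time, independently.

Our purpose is to derive this theory from the underlying equation of motion, which is deterministic once the swimmers have been placed.

\subsection{Background on the independent encounter approximation}

Let $e=(0,0,1)$, and let $u:\R^3\to\R^3$ be the fluid velocity generated by a swimmer at the origin moving with velocity $e$. Let $(z_i,Q_i)$ be a Poisson process on $\R^3\times\SO$ with intensity $\rho\,dz\,dQ$, where $dQ$ is normalised Haar measure. The $i$'th swimmer has orientation $Q_i$ and position $Q_i(te-z_i)$. A tracer carried by the sum of the flows satisfies
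\begin{equation}\label{eq:X}
\dot X=V(X,t),\quad X(0)=0,\qquad V(x,t)=\sum_iQ_i\,u(z_i-te+Q_i^Tx).
\end{equation}
Apart from the choice of $u$ near the swimmer, this is the microscopic model of~\cite{TC,Th,KSCB}.

Let $\zeta(z,t)$ solve $\dot\zeta=u(z-te+\zeta)$ with $\zeta(z,0)=0$. If the $i$'th swimmer were alone, the tracer would be at $Q_i\zeta(z_i,t)$. The \emph{independent encounter approximation} is the process
\begin{equation}\label{eq:Y}
Y(t)=\sum_iQ_i\,\zeta(z_i,t).
\end{equation}
Its law can be computed, and this has led to several predictions. A swimmer passing with impact parameter $b\in\R^2$ leaves the tracer displaced by the Darwin drift $\Delta(b)$, see~\cite{Darwin}. Thiffeault and Childress~\cite{TC} deduced the diffusivity $\frac\rho6\int|\Delta|^2\,db$. For a force dipole of strength $\beta$, Pushkin and Yeomans~\cite{PY} found a contribution $\frac{4\pi}3\rho\beta^2$, explaining numerical results of~\cite{LTC}, and proposed adding the two. Their swimmers tumble, but the same term appears for straight swimmers, as discussed by Thiffeault~\cite{Th}. Kanazawa, Sano, Cairoli and Baule~\cite{KSCB} predicted ``loopy L\'evy flights'' whose jump sizes have a density with exponent $5/3$.

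In these works, the independence of the encounters is assumed. Baule~\cite{Baule} showed by a perturbative expansion that the statistics of $X$ and $Y$ agree to first order in $\rho$. A first order statement does not reach the mean free time $\rho^{-1}$, at which all powers of $\rho t$ contribute. To our knowledge, no limit theorem for~\eqref{eq:X} has been proved at or beyond that time.

\subsection{Kinetic limits with long range flows}

The passage from $X$ to $Y$ is analogous to the derivation of the linear Boltzmann equation from the Lorentz gas~\cite{Gallavotti,Spohn}. For hard spheres, Lutsko and T\'oth~\cite{LT} obtained a coupling with the Markov approximation that lasts for polynomially many mean free times. Long range forces are treated in~\cite{DP} with a cutoff that is removed in the limit; see~\cite{NSV} for the difficulties caused by slow decay.

For swimmers the decay is very slow. The series for $V$ and $\nabla V$ both fail to converge absolutely, and swimmers at distance $\rho^{-1}$ contribute to the limit at leading order. Moreover, every swimmer acts on the tracer long before it arrives, so the suspension cannot be revealed step by step as in~\cite{LT}. This early influence is only polynomially small, whereas a Gronwall estimate loses a constant factor at each close encounter. A direct comparison with a truncated model therefore breaks down after about $\log\rho^{-1}$ encounters.

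There is also the question of what the limiting object should be.

\begin{example}\label{ex:loop}
Suppose that, for large $|x|$,
\begin{equation}\label{eq:psi}
u(x)=\beta\Big(3\frac{(e\cdot x)^2}{|x|^2}-1\Big)\frac{x}{|x|^3}=-\beta\,\partial_e\psi(x),
\qquad \psi(x)=\frac e{|x|}+\frac{(e\cdot x)x}{|x|^3},
\end{equation}
where $\partial_e=e\cdot\nabla$ and $\beta\ne0$. To first order, a swimmer with large impact parameter $b$ carries the tracer along the curve $s\mapsto\beta\psi(b-se)$, $s\in\R$. This is a closed loop of size $|b|^{-1}$. The drift arises at second order, because the tracer samples the flow along the loop, and it equals $-\frac{\pi}{16}\beta^2|b|^{-3}e+O(|b|^{-4})$, see Lemma~\ref{lem:dipole}. On the time scale $\rho^{-1}$ the encounter is instantaneous. A c\`adl\`ag limit would keep the drift and lose the much larger loop.
\end{example}

\paragraph{Decorated paths}
We therefore attach to each jump the curve along which it is made. Path spaces of this kind go back to Whitt~\cite{Whitt}. We use the space and metric of Chevyrev, Korepanov and Melbourne~\cite{CKM}, and the insertion of time intervals at jumps from~\cite{CF,CKM}.

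\subsection{Limit laws for the tracer}

Our main result, Theorem~\ref{thm:coupling}, couples $X$ and $Y$ so that they stay uniformly close. On the kinetic time scale it applies to every smooth incompressible $u$ with the decay of a force dipole, whatever the stagnation points or recirculating regions. If long encounters are exponentially rare, the coupling lasts until time $\rho^{-1-\gamma}$ for some $\gamma>0$.

When the far field is~\eqref{eq:psi}, we deduce that $X(t/\rho)$ converges to a decorated L\'evy process (Theorem~\ref{thm:Levy}). At longer times $X$ is asymptotically Brownian (Theorem~\ref{thm:BM}), with diffusivity
\[
\rho\Big(\frac16\int_{\R^2}|\Delta(b)|^2\,db+\frac{4\pi}3\beta^2\Big).
\]
For every other force dipole the first order loops do not close, and we prove logarithmic superdiffusion (Theorem~\ref{thm:log}).

All of these are joint limits of low density and long time. We do not treat the limit $t\to\infty$ at fixed $\rho$.

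\subsection{Comparing the tracer with independent encounters}

The processes $X$ and $Y$ are not close when built from the same suspension, since each encounter changes all later impact parameters. We compare them by moving the swimmers.

Each swimmer that passes nearby is described by its position relative to the tracer shortly before their encounter. When these relative positions are held fixed, errors are no longer amplified from one encounter to the next. The change of variables from absolute to relative positions may have an exponentially large derivative. However, this derivative is the product of a unipotent triangular matrix and a matrix close to the identity, so its determinant is close to $1$. (Such factorisations are familiar for anticipating transformations of Gaussian measures, a subject going back to Ramer~\cite{Ramer}.)

The infinitely many distant swimmers are left in place. The time integral of their velocity gradient is small in $p$-variation for some $p<2$, and this controls their effect along any path of moderate $p$-variation. Treating a time-integrated vector field by Young integration is an idea found in Catellier and Gubinelli~\cite{CG}. Its advantage here is that the path need not be adapted to a filtration.

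\begin{example}\label{ex:squirmer}
The spherical squirmer used in~\cite{LTC,Th} has, for $r=|x|\ge1$,
\[
u=\tfrac12\operatorname{curl}(k\,e\times x),\qquad k=r^{-3}+2\beta(e\cdot x)(r^{-3}-r^{-5}).
\]
Extend $k$ smoothly to the unit ball. Theorem~\ref{thm:Levy} applies for every $\beta$, and Theorem~\ref{thm:BM} applies for $|\beta|<\frac34$, see Remark~\ref{rmk:squirmer}. This range includes the squirmer fitted in~\cite{Th} to the experiments of~\cite{LGGPG}, which has $|\beta|=\frac38$ in our normalisation.
\end{example}

Here is the plan of the paper. Section~\ref{sec:paths} recalls decorated paths and three estimates in $p$-variation. The assumptions and theorems are stated in Section~\ref{sec:setup}. Section~\ref{sec:pre} treats a single encounter, and Section~\ref{sec:far} treats the distant swimmers. The coupling is built in Section~\ref{sec:coupling}, and the limit laws are derived in Section~\ref{sec:limits}. Section~\ref{sec:paths-pf} contains two postponed arguments about paths.

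\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ with $C$ depending only on $u$. The density $\rho$ is always taken sufficiently small. We put $\br x=1+|x|$, identify $\R^2$ with $e^\perp$, and write $x^\perp$ for the projection of $x$ to $\R^2$. Convergence in law is denoted by $\to_w$, and $B$ is a standard Brownian motion in $\R^3$.

\section{Decorated paths and estimates in \texorpdfstring{$p$}{p}-variation}
\label{sec:paths}

\subsection{Decorated paths}

\begin{defn}
A \emph{decorated path} is a continuous curve $\phi=(\mathsf x,\mathsf t)$ from a compact interval to $\R^3\times[0,1]$ such that $\mathsf t$ is nondecreasing and onto. Set
\[
d(\phi_1,\phi_2)=\inf_\kappa|\phi_1\circ\kappa-\phi_2|_\infty,
\]
where $\kappa$ ranges over increasing homeomorphisms between the parameter intervals. Identifying curves at distance zero gives a separable metric space $\DD$.
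\end{defn}

This is the continuous part of the space in~\cite{CKM}, with its metric written as a Fr\'echet distance as in~\cite[Section~8]{CKM}. A path $h\in C([0,1],\R^3)$ is identified with the curve $t\mapsto(h(t),t)$.

\subsection{Estimates in \texorpdfstring{$p$}{p}-variation}

For a path $h$ in a Banach space, let $|h|_{p\var}=\sup\big(\sum_j\|h(t_{j+1})-h(t_j)\|^p\big)^{1/p}$, where the supremum is over finite increasing sequences of times. Fix $p\in(1,2)$. The first estimate is Young's inequality~\cite{Young}; see~\cite[Theorem~1.16]{LCL} for Banach spaces.

\begin{lemma}\label{lem:Young}
Let $\cB$ be a Banach space and $H:[0,L]\to\cB$ a $C^1$ path. Let $\Phi$ be a continuous path of bounded operators $\cB\to\R^3$ with $\Phi(0)=0$. Then
$\big|\int_0^\cdot\Phi\,dH\big|_{p\var}\le C_p|\Phi|_{p\var}|H|_{p\var}$.
\end{lemma}

The second is due to L\'epingle~\cite{Lepingle}; see also Pisier and Xu~\cite[Theorem~2.1]{PX}.

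\begin{lemma}\label{lem:mart}
A finite martingale $(M_k)$ in $\R^3$ satisfies $\E|M|_{p\var}^p\le C_p\sum_k\E|M_k-M_{k-1}|^p$.
\end{lemma}

The third is a standard chaining bound, which we prove in Section~\ref{sec:paths-pf}.

\begin{lemma}\label{lem:chain}
Let $H$ be a continuous process on $[0,L]$ with values in a separable Banach space. If
$\E\|H(t)-H(s)\|^2\le\sigma^2\min\{|t-s|,|t-s|^2\}$ for all $s,t$, then
$\E|H|_{p\var}\le C_p\,\sigma L^{1/p}$.
\end{lemma}

\section{Hydrodynamic setup and main results}
\label{sec:setup}

\subsection{Assumptions}

\paragraph{Assumptions on the flow.}
Throughout, $u$ is $C^\infty$ and
\begin{equation}\label{eq:decay}
\operatorname{div}u=0,\qquad |\nabla^ku(x)|\le C_k\br x^{-2-k}\quad\text{for all }k\ge0.
\end{equation}
The series in~\eqref{eq:X} and~\eqref{eq:Y} are limits of the sums over $|z_i|\le n$. By Proposition~\ref{prop:exist}, $X$ and $Y$ are almost surely defined for all time.

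For $b\in\R^2$, the \emph{profile} $\xi_b:\R\to\R^3$ is the solution of
\begin{equation}\label{eq:xi}
\dot\xi_b(s)=u(b-se+\xi_b(s)),\qquad \xi_b(-\infty)=0 .
\end{equation}
We measure the effective duration of the encounter, and its tail, by
\[
\tau(b)=\int_\R\br{b-se+\xi_b(s)}^{-2}\,ds,\qquad m(s)=\Leb\{b:\tau(b)>s\}.
\]
Lemma~\ref{lem:encounter} shows that $\tau<\infty$ almost everywhere and that $m(s)\to0$ as $s\to\infty$. Since $|\xi_b|_{1\var}\ll\tau(b)$, the \emph{drift} $\Delta(b)=\xi_b(+\infty)$ exists for almost every $b$.

\paragraph{Assumptions on the far field.}
For the limit laws, we suppose that there is a symmetric traceless matrix $\Sigma$ such that
\begin{equation}\label{eq:dipole}
|\nabla^k(u-u_\infty)(x)|\ll|x|^{-3-k}\quad\text{for }|x|\ge1,\ k=0,1,
\qquad u_\infty(x)=\frac{(x\cdot\Sigma x)\,x}{|x|^5}.
\end{equation}
This is the general far field of a force-free, torque-free swimmer in Stokes flow. The dipole is \emph{axial} if $\Sigma=\beta(3e\otimes e-\id)$ for some $\beta\in\R$, in which case $u_\infty$ is the field~\eqref{eq:psi}. Define
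\[
\Lambda=\frac{16\pi}9\Big(\tfrac14(\Sigma_{11}-\Sigma_{22})^2+\Sigma_{12}^2+\Sigma_{13}^2+\Sigma_{23}^2\Big).
\]
Then $\Lambda=0$ if and only if the dipole is axial.

\paragraph{Assumptions on long encounters.}
To go beyond the kinetic time scale, we suppose that for some $c>0$,
\begin{equation}\label{eq:tail}
m(s)\ll \exp(-cs)\quad\text{for }s\ge1.
\end{equation}
If $u\cdot e<1$ everywhere, then $\tau$ is bounded and~\eqref{eq:tail} holds. The condition also allows the logarithmic delays caused by the stagnation points of a squirmer.

\subsection{The decorated L\'evy process \texorpdfstring{$\widehat Z$}{Z}}
\label{sec:Z}

Assume~\eqref{eq:dipole} with an axial dipole. Let $(t_i,b_i,Q_i)_{i\ge1}$ be a Poisson process on $[0,1]\times\R^2\times\SO$ with intensity $dt\,db\,dQ$, independent of $B$. Put $U_r=[-r,r)^2$ and
\[
J_r(t)=\sum_{t_i\le t,\ b_i\in U_r}Q_i\Delta(b_i).
\]
At each $t_i$, insert into $[0,1]$ a closed interval of length $2^{-i}$, identified with $[-\infty,\infty]$ by an increasing homeomorphism. On the enlarged interval, let $\mathsf t$ be the map that collapses the inserted intervals. Let $\mathsf s_i$ be the coordinate on the $i$'th inserted interval, extended by $-\infty$ to its left and by $+\infty$ to its right. For $h\in C([0,1],\R^3)$, define
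\[
\Gamma_r(h)=\Big(h\circ\mathsf t+\sum_{b_i\in U_r}Q_i\,\xi_{b_i}\circ\mathsf s_i\,,\ \mathsf t\Big)\in\DD .
\]

\begin{prop}\label{prop:Gamma}
Almost surely, $J_r$ converges uniformly as $r\to\infty$ to a L\'evy process $J$, and $\Gamma_r(h)$ converges to a decorated path $\Gamma(h)$, uniformly in $h$. Moreover, $d(\Gamma(h),\Gamma(h'))\le|h-h'|_\infty$.
\end{prop}

The proof is in Section~\ref{sec:paths-pf}. With $\sigma^2=8\pi\beta^2/3$, we set
\[
Z=\sigma B+J,\qquad \widehat Z=\Gamma(\sigma B).
\]
The L\'evy measure $\nu$ of $Z$ is the image of $db\,dQ$ under $(b,Q)\mapsto Q\Delta(b)$, restricted to $\R^3\setminus\{0\}$. At time $t_i$, the decorated process $\widehat Z$ runs through the curve $Z(t_i^-)+Q_i\xi_{b_i}$.

\subsection{Main results}

Below, $T$ counts mean free times and $L=T/\rho$ is the time horizon.

\begin{thm}\label{thm:coupling}
Assume~\eqref{eq:decay}. There are constants $C,c>0$ such that, for all sufficiently small $\rho$ and all $1\le T\le\rho^{-1/200}$, the laws of $X$ and $Y$ admit a coupling with
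\[
\P\Big(\sup_{0\le t\le L}|X(t)-Y(t)|>C\rho^{1/200}\Big)\le C\rho^{1/200}+CT\,m(c\log\rho^{-1}).
\]
\end{thm}

For fixed $T$, the right-hand side always tends to zero. We have not tried to optimise the exponent.

\begin{thm}\label{thm:Levy}
Assume~\eqref{eq:decay} and~\eqref{eq:dipole} with an axial dipole. Then $X(\cdot/\rho)\to_w\widehat Z$ in $\DD$ as $\rho\to0$.
\end{thm}

\begin{thm}\label{thm:BM}
Assume~\eqref{eq:decay}, \eqref{eq:dipole} and~\eqref{eq:tail} with an axial dipole. There exists $\gamma>0$ such that, if $\rho\to0$ and $T\to\infty$ with $T\le\rho^{-\gamma}$, then
\[
\frac{X(L\,\cdot)}{\sqrt{\rho L}}\to_w\sqrt{2D}\,B\quad\text{in }C([0,1],\R^3),
\qquad D=\frac16\int_{\R^2}|\Delta(b)|^2\,db+\frac{4\pi}3\beta^2<\infty .
\]
\end{thm}

\begin{thm}\label{thm:log}
Assume~\eqref{eq:decay}, \eqref{eq:dipole} and~\eqref{eq:tail} with a dipole that is not axial. There exists $\gamma>0$ such that, if $\rho\to0$ and $1\le T\le\rho^{-\gamma}$, then
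\[
\frac{X(L\,\cdot)}{\sqrt{\rho L\log L}}\to_w\sqrt{\Lambda/3}\,B\quad\text{in }C([0,1],\R^3).
\]
\end{thm}

These theorems are proved in Sections~\ref{sec:pre} to~\ref{sec:limits}. Theorem~\ref{thm:Levy} contains the $5/3$ law of~\cite{KSCB}, in integrated form.

\begin{cor}\label{cor:53}
In the setting of Theorem~\ref{thm:Levy}, the finite-dimensional distributions of $X(\cdot/\rho)$ converge to those of $Z$. If also $\beta\ne0$ and $\int_\R u(b-se)\,ds=o(|b|^{-3})$ as $|b|\to\infty$, then
\[
\nu(|x|>r)\sim\pi\Big(\frac{\pi\beta^2}{16}\Big)^{2/3}r^{-2/3}\quad\text{as }r\to0 .
\]
\end{cor}

\begin{proof}
Almost surely, a fixed time $t$ differs from every $t_i$. Then $\widehat Z$ has a single value at time $t$, and convergence to $\widehat Z$ in $\DD$ forces convergence of the values at $t$. This gives the first statement. The second holds because $|\Delta(b)|\sim\frac\pi{16}\beta^2|b|^{-3}$ by Lemma~\ref{lem:dipole}.
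\end{proof}

\begin{rmk}
For $\beta\neq0$, the limit is not a pure L\'evy flight. The term $\sigma B$ is produced by swimmers at distances comparable to $\rho^{-1}$, whose loops are only partly completed during the observation. It is lost if every encounter is replaced by its net drift.
\end{rmk}

\section{Preliminaries about Poisson sums and single encounters}
\label{sec:pre}

\begin{lemma}\label{lem:centre}
If $h:\R^3\to\R^3$ is $C^1$ and divergence free, then $\int Qh(Q^Tx)\,dQ=0$ for all $x$.
\end{lemma}

\begin{proof}
The average commutes with rotations, so it is a radial vector field whose radial component depends only on $|x|$. It is divergence free, so its flux through every sphere vanishes.
\end{proof}

Suppose that $f(z,Q)$ is square integrable and that $\int f(z,Q)\,dQ=0$ for every $z$. Campbell's formulas give
\begin{equation}\label{eq:moments}
\E\Big|\sum_if(z_i,Q_i)\Big|^2=\rho\|f\|_2^2,\qquad
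\E\Big|\sum_if(z_i,Q_i)\Big|^4\le3\rho^2\|f\|_2^4+\rho\|f\|_4^4 .
\end{equation}
By Lemma~\ref{lem:centre}, these apply to $V$, to its derivatives and to their time integrals. They still apply if the sum is restricted to those $z_i$ lying in a given Borel set.

\begin{prop}\label{prop:exist}
Almost surely, the series for $V$ converges locally uniformly with all derivatives, and $V$ grows at most linearly in $x$ on bounded time intervals. The same holds for the sum over $z_i$ in any given Borel set. The series for $Y$ converges locally uniformly.
\end{prop}

\begin{proof}
Fix $k$ and a ball in $\R^4$. The contributions of the shells $n<|z_i|\le n+1$ are independent centred elements of the Sobolev space $H^k$ of this ball. Their variances are summable because $\br z^{-4}$ is integrable. Hence the series converges almost surely in $H^k$, for every $k$. The same argument in $H^1[0,L]$ applies to $Y$, since $|\dot\zeta(z,t)|\le C_L\br z^{-2}$ for $t\le L$.

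By~\eqref{eq:moments}, each derivative of $V$ has fourth moment bounded uniformly in $(x,t)$. By the Sobolev inequality, the supremum of $|V|$ on $(n+[0,1]^3)\times[0,L]$ has fourth moment bounded uniformly in $n\in\Z^3$. By the Borel--Cantelli lemma, it exceeds $|n|$ for only finitely many $n$.
\end{proof}

\paragraph{Single encounters}
Let $a(b)=\int_\R u(b-se)\,ds$ be the first order approximation to the drift. Clearly $|a(b)|\ll\br b^{-1}$.

\begin{lemma}\label{lem:encounter}
Equation~\eqref{eq:xi} has a unique solution for each $b$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item there exists $r_0$ such that $\tau(b)\ll|b|^{-1}$ and $|\Delta(b)-a(b)|\ll|b|^{-3}$ for $|b|\ge r_0$;
\item $\tau(b)<\infty$ for almost every $b$, and $m(s)\to0$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $r_0$, the map $\xi\mapsto\int_{-\infty}^\cdot u(b-se+\xi(s))\,ds$ is a contraction on the continuous functions $\xi$ on $(-\infty,-r_0]$ with $|\xi|\le1$. Its fixed point is $C^1$ in $(b,s)$, and its first derivatives tend to zero as $s\to-\infty$. It extends to $\R$ since $u$ is bounded. If $|b|\ge r_0$, the contraction argument works on all of $\R$, so $\tau(b)\ll|b|^{-1}$. Then $|\xi_b|\ll|b|^{-1}$ and $|\Delta(b)-a(b)|\ll|b|^{-1}\int\br{b-se}^{-3}ds\ll|b|^{-3}$. This proves (a).

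For (b), define $\Omega(b-se)=b-se+\xi_b(s)$. The map $\Omega:\R^3\to\R^3$ sends orbits of the constant field $-e$ to orbits of the divergence free field $u-e$, respecting time. It is injective, since an orbit determines its asymptote at $s=-\infty$. By Liouville's theorem, $\det\nabla\Omega$ is constant along each line $b-\R e$. Letting $s\to-\infty$ shows that it equals $1$. Thus, for every ball $O$,
\[
\int_{\R^2}\Leb\{s:\Omega(b-se)\in O\}\,db\le\Leb(O).
\]
So for almost every $b$, the orbit $s\mapsto\Omega(b-se)$ spends finite time in each ball. Having bounded speed, it tends to infinity. Its $e$-coordinate then eventually decreases at rate at least $\frac12$, and hence $\tau(b)<\infty$. Finally, $\{\tau>1\}$ is bounded by (a), so $m(s)\to0$.
\end{proof}

It follows that if $S\ge1$ and $\tau(b)\le S$, then
\begin{equation}\label{eq:sizes}
\tau(b)\ll S\br b^{-1},\qquad|\Delta(b)-a(b)|\ll S\br b^{-3}.
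\end{equation}
Fix $K\ge1$ such that $|\nabla u(y')|\le K\br y^{-2}$ whenever $|y-y'|\le1$.

\begin{lemma}\label{lem:stable}
Let $\eps\in(0,1)$ and suppose that $K\tau(b)\le\log\eps^{-1}$. Let $\eta$ solve $\dot\eta=u(b-se+\eta)+q(s)$ on $[s_0,s_1]$, and assume that
\[
\delta=|\eta(s_0)-\xi_b(s_0)|+\int_{s_0}^{s_1}|q|\,ds<\eps .
\]
Then $|\eta-\xi_b|_\infty$ and $|\eta-\xi_b|_{1\var}$ are at most $\delta/\eps$, and
$\int_{s_0}^{s_1}|\nabla u(b-se+\eta)|\,ds\le\log\eps^{-1}$.
\end{lemma}

\begin{proof}
Let $y(s)=|\eta(s_0)-\xi_b(s_0)|+\int_{s_0}^s|\dot\eta-\dot\xi_b|$ and $k(s)=K\br{b-se+\xi_b(s)}^{-2}$. While $y\le1$, we have $y(s)\le\delta+\int_{s_0}^sky$ and $|\nabla u(b-se+\eta)|\le k(s)$. Since $\int k\le\log\eps^{-1}$, Gronwall's inequality gives $y\le\delta/\eps<1$. So these bounds persist up to $s_1$.
\end{proof}

The decay $|b|^{-3}$ in the next lemma is known from~\cite{PSY,KSCB}. We include the calculation.

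\begin{lemma}\label{lem:dipole}
Assume~\eqref{eq:dipole} and let $a_\infty(b)=\int_\R u_\infty(b-se)\,ds$. Then $a_\infty$ is homogeneous of degree $-1$, $\int_{\mathbb S^1}|a_\infty|^2=\Lambda$, and $\Delta(b)=a_\infty(b)+O(|b|^{-2})$ for $|b|\ge r_0$. If the dipole is axial, then $a_\infty=0$ and
\[
\Delta(b)=a(b)-\frac{\pi\beta^2}{16|b|^3}\,e+O(|b|^{-4}).
\]
\end{lemma}

\begin{proof}
We have $\int(1+s^2)^{-5/2}ds=\frac43$ and $\int s^2(1+s^2)^{-5/2}ds=\frac23$. Hence, for $\omega=(\cos\varphi,\sin\varphi,0)$,
\[
a_\infty(\omega)=\tfrac43\big\{(\omega\cdot\Sigma\omega+\tfrac12\Sigma_{33})\,\omega+(\omega\cdot\Sigma e)\,e\big\}.
\]
As $\Sigma$ is traceless, $\omega\cdot\Sigma\omega+\frac12\Sigma_{33}=\frac12(\Sigma_{11}-\Sigma_{22})\cos2\varphi+\Sigma_{12}\sin2\varphi$. This gives the value $\Lambda$. The estimate for $\Delta-a_\infty$ follows from~\eqref{eq:dipole} and Lemma~\ref{lem:encounter}(a).

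In the axial case, $\xi_b(s)=\beta\psi(b-se)+O(|b|^{-2})$ by~\eqref{eq:psi} and~\eqref{eq:dipole}. Expand~\eqref{eq:xi} about the line $x=b-se$ and integrate by parts along it. Up to an error $O(|b|^{-4})$, this gives
\[
\Delta(b)-a(b)=-\beta^2\int(\psi\cdot\nabla)\partial_e\psi\,ds=\beta^2\int(\partial_e\psi\cdot\nabla)\psi\,ds
=\beta^2\int\Big(\frac{3s^2}{|x|^2}-1\Big)\frac{\psi}{|x|^3}\,ds ,
\]
where the last step uses~\eqref{eq:psi} and $(x\cdot\nabla)\psi=-\psi$. The transverse part of the integrand is odd in $s$. With $s=|b|\tan\theta$, the $e$-component of the integral is
\[
|b|^{-3}\int_{-\pi/2}^{\pi/2}(3\sin^2\theta-1)(1+\sin^2\theta)\cos^2\theta\,d\theta=-\frac{\pi}{16|b|^3}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:squirmer}
The squirmer of Example~\ref{ex:squirmer} satisfies~\eqref{eq:decay} and~\eqref{eq:dipole}, with an axial dipole of strength $\beta$. We check~\eqref{eq:tail} for $|\beta|<\frac34$. Let $\theta$ be the angle between $x$ and $e$. The stream function $\frac12(k-1)r^2\sin^2\theta$ of $u-e$ vanishes on the unit sphere and equals $-\frac12|b|^2$ on the orbit with impact parameter $b$. So for $b\ne0$ this orbit stays in $\{r>1\}$, and on it $\max\{\sin\theta,|b|\}\ll r\sin\theta$. Also,
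\[
r\dot\theta=\frac{\sin\theta}{2r}\big(2r+r^{-2}-4\beta r^{-3}\cos\theta\big)\ge\big(1-\tfrac43|\beta|\big)\sin\theta .
\]
Therefore $\tau(b)\ll\int_0^\pi(r\sin\theta)^{-1}d\theta\ll1+\log^+|b|^{-1}$. Together with Lemma~\ref{lem:encounter}(a), this gives~\eqref{eq:tail}.
\end{rmk}

\section{Estimates for the distant swimmers}
\label{sec:far}

From now on, $\eps=\rho^{1/200}$ and $1\le T\le\eps^{-1}$, so that $\eps^{-200}\le L\le\eps^{-201}$. We fix
\begin{equation}\label{eq:scales}
M=\eps^{-4},\qquad R=\eps^{-13},\qquad\ell=\eps^{-60},\qquad S=K^{-1}\log\eps^{-1},\qquad p=2-\tfrac1{200}.
\end{equation}
Here $M$ will bound the displacement of the tracer, $R$ separates near from distant swimmers, and $\ell$ is the time allowed for an encounter. Norms of paths are taken on $[0,L]$ unless stated otherwise.

Let $U=U_R$ and $\cN=U\times[-R,L+R]\subset\R^3$. A swimmer is \emph{near} if $z_i\in\cN$, and \emph{distant} otherwise. Let $V^\far$ and $Y^\far$ be the parts of $V$ and $Y$ due to the distant swimmers. Define
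\[
W(t)=\int_0^tV^\far(0,s)\,ds,\qquad H(t)(x)=\int_0^t\big(V^\far(x,s)-V^\far(0,s)\big)\,ds .
\]
We regard $H$ as a path in the space $\cB$ of $C^2$ vector fields $h$ on $\{|x|\le M\}$ with $h(0)=0$, with norm $|\nabla h|_\infty+|\nabla^2h|_\infty$.

\subsection{Bounds in \texorpdfstring{$p$}{p}-variation}

If $z\notin\cN$, $t\in[0,L]$ and $|x|\le M+1$, then $|z-te+Q^Tx|\ge\frac14(R+|z-te|)$. For an interval $I\subset[0,L]$ of length $h$, we therefore consider
\[
\alpha_k(z)=\int_I(R+|z-te|)^{-k}\,dt,\qquad k\ge2.
\]
Young's convolution inequality in the variable $z\cdot e$ gives, for $q\ge1$,
\[
\|\alpha_k\|_q^q\ll\int_{\R^2}\min\big\{h(R+|b|)^{(1-k)q},\ h^q(R+|b|)^{1-kq}\big\}\,db .
\]
Consequently,
\begin{equation}\label{eq:alpha}
\|\alpha_2\|_2^2\ll\min\{h,h^2\}\log L,\qquad
\|\alpha_k\|_q^q\ll\min\{h,h^q\}R^{2-(k-1)q}\quad\text{if }(k-1)q>2 .
\end{equation}

\begin{prop}\label{prop:far}
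The following estimates hold:
\begin{enumerate}[label=(\alph*)]
\item $\E|W|_{p\var}\ll\eps^{-1}$ and $\E|H|_{p\var}\ll\eps^6$;
\item $\E\sup_{|x|\le M}(|V^\far|+|\nabla V^\far|)(x,t)\ll\eps^{94}$ for each $t\in[0,L]$;
\item $\E|Y^\far-W|_\infty\ll\eps^{12}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $W(I)$ and $H(I)$ for the increments over $I$. By~\eqref{eq:moments} and~\eqref{eq:alpha},
\begin{equation}\label{eq:W2}
\E|W(I)|^2\ll\rho\min\{h,h^2\}\log L .
\end{equation}
By the Sobolev inequality on unit balls, $\|H(I)\|_\cB^2$ is at most a constant times the integral over $\{|x|\le M+1\}$ of the squares of the derivatives of $H(I)$ of orders $1$ to $4$. Hence
\[
\E\|H(I)\|_\cB^2\ll\rho M^3\|\alpha_3\|_2^2\ll\rho M^3R^{-2}\min\{h,h^2\}.
\]
Now apply Lemma~\ref{lem:chain}, noting that
$(\rho\log L)^{1/2}L^{1/p}=(T\log L)^{1/2}L^{1/798}\ll\eps^{-1}$ and that $M^{3/2}R^{-1}=\eps^7$.

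(b) Each derivative of $V^\far$ has variance $O(\rho)$. The Sobolev inequality gives the bound $\rho^{1/2}M^{3/2}=\eps^{94}$.

(c) Take $I=[0,L]$ and $z\notin\cN$. Since $\alpha_2(z)\ll R^{-1}$, the path $\zeta(z,\cdot)$ stays in the unit ball, and $|\zeta(z,\cdot)|_\infty\ll\alpha_2(z)$. Thus $|\zeta(z,t)-\int_0^tu(z-se)\,ds|\ll\alpha_2(z)\alpha_3(z)$ for all $t\le L$. By~\eqref{eq:alpha},
\[
\E|Y^\far-W|_\infty\ll\rho\|\alpha_2\|_3\|\alpha_3\|_{3/2}\ll\rho L/R\le\eps^{12}.\qedhere
\]
\end{proof}

\subsection{Convergence to Brownian motion}

The constant in the axial case below is that of Pushkin and Yeomans~\cite{PY}.

\begin{prop}\label{prop:W}
Assume~\eqref{eq:dipole}. If the dipole is axial, put $v=T$ and $\kappa=8\pi\beta^2$. Otherwise, put $v=T\log(L/R)$ and $\kappa=\Lambda$. Then $v^{-1/2}W(L\,\cdot)\to_w\sqrt{\kappa/3}\,B$ in $C([0,1],\R^3)$ as $\rho\to0$.
\end{prop}

\begin{proof}
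Let $I=[s,t]\subset[0,L]$ have length $h$. We claim that
\begin{equation}\label{eq:variance}
\E|W(I)|^2\ll vh/L,\qquad\text{and}\qquad v^{-1}\E|W(I)|^2\to\kappa h/L\quad\text{when $h/L>0$ is fixed.}
\end{equation}
Put $G(z)=\int_Iu_\infty(z-re)\,dr$. By~\eqref{eq:dipole}, \eqref{eq:moments} and~\eqref{eq:alpha},
\[
\big(\rho^{-1}\E|W(I)|^2\big)^{1/2}=\|G\|_{L^2(\cN^c)}+O(h^{1/2}R^{-1}).
\]

In the axial case, $G(z)=\beta\{\psi(z-te)-\psi(z-se)\}$. The Stokeslet $\psi$ has Fourier transform $8\pi|k|^{-2}\big(e-|k|^{-2}(e\cdot k)k\big)$. By Plancherel's theorem,
\[
\|G\|_{L^2(\R^3)}^2=\frac{8\beta^2}\pi\int_{\R^3}\frac{|k^\perp|^2}{|k|^6}\,4\sin^2\frac{hk_3}2\,dk
=4\beta^2\int_\R\frac{4\sin^2(hk_3/2)}{k_3^2}\,dk_3=8\pi\beta^2h .
\]
Also $\|G\|^2_{L^2(\cN)}\ll\int_U|b|^{-1}db\ll R=o(L)$. This proves~\eqref{eq:variance} in the axial case.

In the other case, the first part of~\eqref{eq:variance} follows from~\eqref{eq:W2}. For the second, let $G_0(z)=a_\infty(z^\perp)$ if $z\cdot e\in I$ and $|z^\perp|\le h$, and let $G_0(z)=0$ otherwise. Since $|u_\infty(x)|\ll|x|^{-2}$, we have $|G-G_0|\ll|z-se|^{-1}+|z-te|^{-1}$ almost everywhere, and $|G-G_0|\ll h|z-se|^{-2}$ for $|z-se|>2h$. Thus $\|G-G_0\|_2^2\ll h$. By Lemma~\ref{lem:dipole}, $\|G_0\|^2_{L^2(\cN^c)}=h\{\Lambda\log(h/R)+O(1)\}$ for $h\ge2R$. This completes the proof of~\eqref{eq:variance}.

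By rotational invariance, the covariance of $W(s)$ and $W(t)$ is a multiple of the identity. So~\eqref{eq:variance} and polarisation give the required limiting covariance. Each summand of $W(t)$ is $O(R^{-1})$, so the normalised cumulants of order at least three tend to zero. Hence the finite-dimensional distributions converge.

Finally, $R^{-2}\le L^{-1/10}$. By~\eqref{eq:moments}, \eqref{eq:alpha} and~\eqref{eq:variance},
\[
\E|W(I)|^4\ll(vh/L)^2+\rho\min\{h,h^4\}R^{-2}\ll v^2(h/L)^{11/10}.
\]
Kolmogorov's criterion gives tightness.
\end{proof}

\section{Proof of Theorem~\ref{thm:coupling}}
\label{sec:coupling}

Only~\eqref{eq:decay} is assumed in this section. We construct two suspensions, one for $X$ and one for $Y$. They have the same distant swimmers and the same orientations, and differ only in the positions of the near swimmers.

\medskip\noindent\textbf{Step 1:} We show that the near swimmers pass during disjoint time windows.

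\medskip\noindent\textbf{Step 2:} We write the equation of motion in terms of both absolute positions $z$ and relative positions $w$. We show that, for fixed $w$, the solution depends very weakly on $z$.

\medskip\noindent\textbf{Step 3:} From the suspension for $Y$, we choose the relative positions $w$ that the true tracer is to see.

\medskip\noindent\textbf{Step 4:} We solve for the absolute positions $z$, and show that their law is nearly correct.

\subsection{Separating the encounters}

The \emph{cell} of a near swimmer at $z$ is the interval $[k\ell,(k+1)\ell)$, $k\in\Z$, containing $z\cdot e$. Its \emph{window} is $[(k-1)\ell,(k+2)\ell]$. Let $N$ be the number of near swimmers. Label them in increasing order of $z\cdot e$, and denote their cells by $I_i'$ and their windows by $I_i=[s_i,s_i+3\ell]$.

Let $\cF$ be the $\sigma$-algebra generated by the distant swimmers and the number of near swimmers in each cell. Let $\cE\in\cF$ be the event that
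\begin{enumerate}[label=(E\arabic*)]
\item $N\le\eps^{-28}$, and the windows $I_1,\dots,I_N$ are disjoint subsets of $[0,L]$;
\item $|W|_{p\var}\le\eps^{-2}$, $|H|_{p\var}\le\eps^5$ and $|Y^\far-W|_\infty\le\eps$;
\item $\sum_i\int_{I_i}\sup_{|x|\le M}(|V^\far|+|\nabla V^\far|)(x,t)\,dt\le\eps^2$.
\end{enumerate}

\begin{lemma}\label{lem:E}
$\P(\cE^c)\ll\eps$.
\end{lemma}

\begin{proof}
We have $\E N\ll TR^2\le\eps^{-27}$. The expected number of pairs of near swimmers with $|(z-z')\cdot e|\le4\ell$ is $O(\rho^2R^4L\ell)=O(\eps^{87})$. The expected number of near swimmers with $z\cdot e\notin[2\ell,L-2\ell]$ is $O(\rho R^2\ell)$, which is smaller. So (E1) fails with probability $O(\eps)$. For (E2), use Proposition~\ref{prop:far}(a,c) and Markov's inequality. Near and distant swimmers are independent, so by Proposition~\ref{prop:far}(b) the sum in (E3) has conditional mean $O(\eps^{-28}\ell\eps^{94})=O(\eps^6)$ given (E1).
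\end{proof}

We now condition on $\cF$ and suppose that $\cE$ holds. The near swimmers are then independent, and the $i$'th is uniform on $(U\times I_i')\times\SO$. Put
\[
\Pi=\prod_{i=1}^N(U\times I_i')\subset\R^{3N}.
\]
For $w=(w_1,\dots,w_N)$ with $w_i=b_i+t_ie$, and given orientations $Q_1,\dots,Q_N$, define
\[
P_w(t)=\sum_{i=1}^NQ_i\xi_{b_i}(t-t_i),\qquad J_w(t)=\sum_{t_i\le t}Q_i\Delta(b_i).
\]
Suppose that $t_i\in I_i'$ and $\tau(b_i)\le S$ for all $i$. Then $|\xi_{b_i}|\ll S=o(\ell)$, so
\begin{equation}\label{eq:tails}
\int_{|s|\ge\ell/2}|\dot\xi_{b_i}(s)|\,ds\ll\ell^{-1}.
\end{equation}
Let $h_i(t)=\bone_{I_i}(t)\,Q_i\{\xi_{b_i}(t-t_i)-\bone_{t\ge t_i}\Delta(b_i)\}$. Since $N/\ell\le\eps^{32}$, we obtain
\begin{equation}\label{eq:P}
P_w=J_w+\sum_ih_i+r,\qquad|h_i|_\infty+|h_i|_{1\var}\ll\tau(b_i),\qquad|r|_\infty+|r|_{1\var}\ll\eps^{32}.
\end{equation}
The $h_i$ have disjoint supports, so an increment of their sum involves at most two of them. Therefore
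\begin{equation}\label{eq:loops}
\Big|\sum_ih_i\Big|_\infty\ll\max_i\tau(b_i),\qquad\Big|\sum_ih_i\Big|_{p\var}^p\ll\sum_i\tau(b_i)^p .
\end{equation}

\subsection{Dynamics with prescribed encounters}

Fix $Q_1,\dots,Q_N$. For $z,w\in\R^{3N}$ and $\lambda\in[0,1]$, let $x(t)=x(t;\lambda,z,w)$ solve
\begin{equation}\label{eq:aux}
\dot x=V^\far(x,t)+\lambda g(x,t,z)+\sum_{i=1}^N\bone_{I_i}(t)\,Q_iu\big(w_i-te+Q_i^T(x-x(s_i))\big),\qquad x(0)=0,
\end{equation}
where
\[
g(x,t,z)=\sum_{j=1}^N\bone_{t\notin I_j}\,Q_ju(z_j-te+Q_j^Tx).
\]
Thus a near swimmer acts through $w_i$ during its own window, and through $z_i$ at other times. Equation~\eqref{eq:aux} is solved successively on the windows and the gaps between them. By Proposition~\ref{prop:exist}, the solution exists on $[0,L]$ and is smooth in $(\lambda,z,w)$. Note that $x(s_i)$ depends on $w$ only through $w_1,\dots,w_{i-1}$.

For $z\in\overline\Pi$ and $t\notin I_j$, we have $|z_j\cdot e-t|\ge\ell$. Hence, with suprema over $|x|\le M$,
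\begin{equation}\label{eq:g}
\int_0^L\sup(|g|+|\nabla_xg|)\,dt\ll N\ell^{-1}\le\eps^{32},\qquad\int_0^L\sup|\nabla_{z_j}g|\,dt\ll\ell^{-2}=\eps^{120}.
\end{equation}
We call $w$ \emph{admissible} if $t_i\in I_i'$ and $\tau(b_i)\le S$ for all $i$, and $|P_w|_{p\var}\le M/4$.

\begin{lemma}\label{lem:apriori}
Let $w$ be admissible, $z\in\overline\Pi$ and $\lambda\in[0,1]$. Then $|x|_{p\var}\le M/2$ and $|x-W-P_w|_\infty\ll\eps$. Moreover, for each $i$,
\begin{equation}\label{eq:A}
\int_{I_i}\big|\nabla u\big(w_i-te+Q_i^T(x(t)-x(s_i))\big)\big|\,dt\le\log\eps^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $[0,t_*]\subset[0,L]$ be the largest initial interval on which $|x|\le M$. We work on this interval, truncating the windows if necessary. Put $x^\far(t)=\int_0^tV^\far(x(s),s)\,ds$.

On the window $I_i$, apply Lemma~\ref{lem:stable} to $\eta(s)=Q_i^T(x(t_i+s)-x(s_i))$, with $b=b_i$ and $q=Q_i^T(V^\far+\lambda g)$. The initial error is $|\xi_{b_i}(s_i-t_i)|\ll\ell^{-1}$. By (E3) and~\eqref{eq:g}, the corresponding quantities $\delta_i$ satisfy $\sum_i\delta_i\ll\eps^2$. So the lemma applies and gives~\eqref{eq:A}. It also shows that the variations of $x-Q_i\xi_{b_i}(\cdot-t_i)$ on $I_i$ have sum $O(\eps)$.

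The total variation of $x^\far$ on the windows is at most $\eps^2$. Off the windows, $\dot x-\dot x^\far=\lambda g$. Combining these facts with~\eqref{eq:tails} and~\eqref{eq:g} gives
\begin{equation}\label{eq:BV}
|x-x^\far-P_w|_{1\var}\ll\eps .
\end{equation}

Next, let $\Phi(t)h=h(x(t))$ for $h\in\cB$. Then $\Phi(0)=0$, $|\Phi|_{p\var}\le|x|_{p\var}$ and $\int_0^\cdot\Phi\,dH=x^\far-W$. By Lemma~\ref{lem:Young} and (E2),
\begin{equation}\label{eq:xf}
|x^\far-W|_{p\var}\ll\eps^5|x|_{p\var}.
\end{equation}
Thus $|x|_{p\var}\le\eps^{-2}+M/4+O(\eps)+O(\eps^5)|x|_{p\var}$, and so $|x|_{p\var}\le M/2$. In particular, $t_*=L$. The remaining estimate follows from~\eqref{eq:BV}, \eqref{eq:xf} and $|P_w(0)|\ll\eps^{32}$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Under the same assumptions, $|\partial_\lambda x|_\infty\ll\eps^{31}$, and $|\nabla_{z_j}x|_\infty\ll\eps^{119}$ for each $j$.
\end{lemma}

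\begin{proof}
Let $f$ be the derivative of $x$ with respect to $\lambda$ or to a coordinate of $z_j$. Let $q$ be the corresponding partial derivative of $\lambda g$, evaluated along $x$. Then $f(0)=0$ and
\[
\dot f=k+\sum_i\bone_{I_i}A_i\,(f-f(s_i)),\qquad k=\nabla V^\far(x,t)f+\lambda\nabla_xg\,f+q,
\]
where $\int_{I_i}|A_i|\,dt\le\log\eps^{-1}$ by~\eqref{eq:A}. The function $f-f(s_i)$ vanishes at the start of $I_i$, so Gronwall's inequality can be applied on each window separately. Together with (E3) and~\eqref{eq:g}, it gives
\[
\sum_i\int_{I_i}|A_i||f-f(s_i)|\,dt\le\eps^{-1}\sum_i\int_{I_i}|k|\,dt\ll\eps|f|_\infty+\eps^{-1}\|q\|_{L^1}.
\]
Now let $\Phi(t)h=\nabla h(x(t))f(t)$ for $h\in\cB$. Then $\Phi(0)=0$ and
$|\Phi|_{p\var}\le|f|_{p\var}+|x|_{p\var}|f|_\infty\le M|f|_{p\var}$. By Lemma~\ref{lem:Young} and (E2),
\[
\Big|\int_0^\cdot\nabla V^\far(x,t)f\,dt\Big|_{p\var}\ll\eps^5M|f|_{p\var}=\eps|f|_{p\var}.
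\]
Adding these estimates and using~\eqref{eq:g} once more, we find that $|f|_{p\var}\ll\eps|f|_{p\var}+\eps^{-1}\|q\|_{L^1}$. As $f$ is Lipschitz, $|f|_{p\var}$ is finite. Hence $|f|_\infty\ll\eps^{-1}\|q\|_{L^1}$, and~\eqref{eq:g} gives both claims.
\end{proof}

\subsection{Choosing the encounters}

Let $(\tilde w_i,Q_i)$, with $\tilde w_i=\tilde b_i+t_ie$, be the near swimmers of the suspension for $Y$. We would like to take $w=\tilde w$. The absolute positions would then be shifted by the displacement of the tracer, and some would leave $\cN$. We correct for this by working modulo $2R\Z^2$.

When $\lambda=0$, the solution of~\eqref{eq:aux} does not depend on $z$, and its value at $s_i$ is determined by $(w_j,Q_j)_{j<i}$. Denote this value by $y_i$. Recursively, let $c_i$ be the point of $U$ congruent to $\tilde b_i-(Q_i^Ty_i)^\perp$ modulo $2R\Z^2$, and set
\begin{equation}\label{eq:w}
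b_i=c_i+(Q_i^Ty_i)^\perp,\qquad w_i=b_i+t_ie .
\end{equation}
Then $b_i\in\tilde b_i+2R\Z^2$, which has the following consequences.
\begin{enumerate}[label=(\roman*)]
\item For fixed orientations, the map $\tilde w\mapsto w$ is injective on $\Pi$, and is a translation on each of countably many Borel pieces. Hence it preserves Lebesgue measure.
\item We always have $|b_i|\ge|\tilde b_i|$. If $b_i\ne\tilde b_i$, then $|b_i|\ge R$.
\item If $b_i\ne\tilde b_i$ and $|y_i|\le M$, then $\dist(\tilde b_i,\partial U)\le M$.
\end{enumerate}

Let $\cG\subset\cE$ be the event that
\begin{enumerate}[label=(G\arabic*)]
\item $\tau(\tilde b_i)\le S$ for all $i$, and $\sum_i\br{\tilde b_i}^{-p}\le\eps^{-3}$;
\item the sequence $\sum_{i\le k}Q_ia(b_i)$, $0\le k\le N$, has $p$-variation at most $\eps^{-3}$;
\item $\max_k\big|\sum_{i\le k}\bone_{|y_i|\le M}\,Q_i(a(b_i)-a(\tilde b_i))\big|\le\eps$;
\item $\dist(t_i,\partial I_i')>M$ and $\dist(c_i,\partial U)>\eps^{30}$ for all $i$.
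\end{enumerate}

\begin{lemma}\label{lem:G}
After averaging over $\cF$, we have $\P(\cE\setminus\cG)\ll\eps+Tm(S)$.
\end{lemma}

\begin{proof}
The expected number of near swimmers with $\tau(\tilde b_i)>S$ is $O(Tm(S))$. Also,
\begin{equation}\label{eq:sum}
\E\sum_i\br{\tilde b_i}^{-p}\ll TR^{2-p}\le\eps^{-2}.
\end{equation}
This deals with (G1).

Let $\cF_k$ be generated by $\cF$ and $(\tilde w_j,Q_j)_{j\le k}$, so that $y_i$ is $\cF_{i-1}$-measurable. Given $\cF_{i-1}$, the point $c_i$ is uniform on $U$ and independent of $Q_i$. Hence (G4) fails with probability $O(\eps^{-28}(M/\ell+\eps^{30}))=O(\eps^2)$.

For each $c\in\R^2$, the field $y\mapsto a(c+y^\perp)=\int u(c+y-se)\,ds$ is smooth and divergence free on $\R^3$. By Lemma~\ref{lem:centre} and~\eqref{eq:w},
\[
\E\big(Q_ia(b_i)\,\big|\,\cF_{i-1}\big)=0 .
\]
Also $|a(b_i)|\ll\br{\tilde b_i}^{-1}$ by (ii). So by Lemma~\ref{lem:mart} and~\eqref{eq:sum}, (G2) fails with probability $O(\eps)$.

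The $Q_ia(\tilde b_i)$ are martingale differences too, so the sum in (G3) is a martingale. By (ii) and (iii), each of its terms is $O(R^{-1})$ and is nonzero with probability $O(M/R)$. Its variance is therefore $O(NMR^{-3})=O(\eps^7)$. By Doob's inequality, (G3) fails with probability $O(\eps^5)$.
\end{proof}

\begin{lemma}\label{lem:admissible}
On $\cG$, the vector $w$ is admissible and $|P_w-P_{\tilde w}|_\infty\ll\eps$.
\end{lemma}

\begin{proof}
By (G1), (ii) and Lemma~\ref{lem:encounter}(a), we have $\tau(b_i)\le S$ for all $i$, and $\sum_i\br{b_i}^{-p}\le\eps^{-3}$. By~\eqref{eq:sizes} and (G2), $|J_w|_{p\var}\ll S\eps^{-3}$. Then~\eqref{eq:sizes}, \eqref{eq:P} and~\eqref{eq:loops} give $|P_w|_{p\var}\ll S\eps^{-3}=o(M)$. So $w$ is admissible.

Lemma~\ref{lem:apriori} with $\lambda=0$ now shows that $|y_i|\le M$ for all $i$. By (ii) and (iii), for each $i$ either $b_i=\tilde b_i$, or both have norm at least $R/2$. Thus $|J_w-J_{\tilde w}|_\infty\ll\eps+NR^{-3}\ll\eps$ by (G3) and Lemma~\ref{lem:encounter}(a). The functions $h_i$ for $w$ and $\tilde w$ either coincide or are both $O(R^{-1})$. Since the windows are disjoint, \eqref{eq:P} gives the result.
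\end{proof}

\subsection{The change of variables}

In addition to $\cF$, we now condition on $Q_1,\dots,Q_N$. For $z\in\R^{3N}$, let $X^z$ be the solution of~\eqref{eq:X} for the suspension consisting of the distant swimmers and $(z_i,Q_i)_{i\le N}$. Define smooth maps $\Psi$ and $F$, with values in $\R^{3N}$, by
\[
\Psi_i(z)=z_i+Q_i^TX^z(s_i),\qquad F_i(z,w)=Q_i^Tx(s_i;1,z,w).
\]
Along a path $x$ such that $w_i=z_i+Q_i^Tx(s_i)$ for all $i$, equation~\eqref{eq:aux} with $\lambda=1$ is the same as~\eqref{eq:X}. Both equations have unique solutions. Hence
\begin{equation}\label{eq:fixed}
w=\Psi(z)\quad\Longleftrightarrow\quad w=z+F(z,w),
\end{equation}
and in that case $X^z=x(\cdot\,;1,z,w)$.

\begin{lemma}\label{lem:Jacobian}
On $\cG$, there is a unique point $\Theta(w)\in\Pi$ with $\Psi(\Theta(w))=w$. At this point, $|\det\nabla\Psi|\le1+\eps$.
\end{lemma}

\begin{proof}
Let $z\in\overline\Pi$. Integrating the first bound of Lemma~\ref{lem:deriv} over $\lambda$ gives $F_i(z,w)=Q_i^Ty_i+O(\eps^{31})$. So $(w_i-F_i(z,w))^\perp=c_i+O(\eps^{31})$. By Lemma~\ref{lem:apriori}, the $e$-coordinate of $w_i-F_i(z,w)$ is within $M/2$ of $t_i$. By (G4), the map $z\mapsto w-F(z,w)$ therefore sends the convex set $\overline\Pi$ into its interior.

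In the operator norm associated with $\max_i|z_i|$, Lemma~\ref{lem:deriv} gives $\|\nabla_zF\|\ll N\eps^{119}$. So the map is a contraction, and the first statement follows from~\eqref{eq:fixed}.

By~\eqref{eq:fixed}, the identity $\Psi(z)=z+F(z,\Psi(z))$ holds for all $z$. Differentiating it,
\[
(\id-\nabla_wF)\,\nabla\Psi=\id+\nabla_zF .
\]
Since $F_i$ depends on $w$ only through $w_1,\dots,w_{i-1}$, the matrix $\nabla_wF$ is strictly lower triangular. Thus $\det(\id-\nabla_wF)=1$, and at $z=\Theta(w)$ we obtain
\[
|\det\nabla\Psi|=|\det(\id+\nabla_zF)|\le(1+CN\eps^{119})^{3N}\le1+\eps .\qedhere
\]
\end{proof}

Theorem~\ref{thm:coupling}, with $c=(200K)^{-1}$, is contained in the next result.

\begin{prop}\label{prop:coupling}
There is a coupling of $X$ with the suspension for $Y$ such that, with probability $1-O(\eps+Tm(S))$, the event $\cG$ holds and
\[
|X-W-P_{\tilde w}|_\infty+|Y-W-P_{\tilde w}|_\infty\ll\eps .
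\]
\end{prop}

\begin{proof}
Off $\cE$, use the same suspension for both processes. On $\cE$, condition on $\cF$ and the orientations. Then $\tilde w$ has the uniform law $\mu$ on $\Pi$.

For a Borel set $A\subset\Pi$, let $\mu'(A)$ be the conditional probability that $\cG$ holds and $\Theta(w)\in A$. This event implies that $w\in\Psi(A')$, where $A'=A\cap\{|\det\nabla\Psi|\le1+\eps\}$. By (i) and the area formula,
\[
\mu'(A)\le\frac{\Leb(\Psi(A'))}{\Leb(\Pi)}\le(1+\eps)\mu(A).
\]
Toss an independent coin with success probability $(1+\eps)^{-1}$. If $\cG$ holds and the toss succeeds, put $z=\Theta(w)$. Otherwise, sample $z$ from the normalisation of the nonnegative measure $\mu-(1+\eps)^{-1}\mu'$. Then $z$ has conditional law $\mu$. Hence the distant swimmers and the $(z_i,Q_i)$ form a suspension with the original Poisson law, and we set $X=X^z$.

By Lemmas~\ref{lem:E} and~\ref{lem:G}, the first alternative occurs with probability $1-O(\eps+Tm(S))$. In that case $X=x(\cdot\,;1,z,w)$, and Lemmas~\ref{lem:apriori} and~\ref{lem:admissible} give the estimate for $X$.

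For $Y$, apply Lemma~\ref{lem:stable} to $\eta(s)=\zeta(\tilde w_i,t_i+s)$, with $q=0$ and $\delta=|\xi_{\tilde b_i}(-t_i)|\ll\ell^{-1}$. Summing over $i$ gives $|Y-Y^\far-P_{\tilde w}|_\infty\ll\eps^{31}$. Finally, $|Y^\far-W|_\infty\le\eps$ by (E2).
\end{proof}

\section{Proofs of the limit laws}
\label{sec:limits}

We use the coupling of Proposition~\ref{prop:coupling}. Recall that $W$ is independent of the near swimmers $(\tilde w_i,Q_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:Levy}]
Take $T=1$. By Lemma~\ref{lem:encounter}(b), $m(S)\to0$, so the event in Proposition~\ref{prop:coupling} has probability tending to $1$. The points $(\rho t_i,\tilde b_i,Q_i)$ with $t_i\in[0,L]$ form a Poisson process on $[0,1]\times U_R\times\SO$ with intensity $dt\,db\,dQ$. Add independent points with $b\notin U_R$ to obtain the process of Section~\ref{sec:Z}. Put $W_\rho=W(\cdot/\rho)$. We claim that, on the event in Proposition~\ref{prop:coupling},
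\begin{equation}\label{eq:graph}
d\big(X(\cdot/\rho),\Gamma_R(W_\rho)\big)\ll\eps .
\end{equation}

To see this, let $\overline W$ be obtained by integrating $\dot W$ only outside the windows. By (E3), $|W-\overline W|_\infty\le\eps^2$. Next, reparametrise each $\xi_{\tilde b_i}(t-t_i)$ for $|t-t_i|\ge\ell/2$, so that the whole profile is traversed during $I_i$. By~\eqref{eq:tails}, the resulting sum $\overline P$ satisfies $|P_{\tilde w}-\overline P|_\infty\ll\eps^{32}$. The graph of $(\overline W+\overline P)(\cdot/\rho)$ and the curve $\Gamma_R(\overline W(\cdot/\rho))$ visit the same points of $\R^3$ in the same order, at times differing by at most $3\rho\ell$. This proves~\eqref{eq:graph}.

By Proposition~\ref{prop:Gamma}, $d(\Gamma_R(W_\rho),\Gamma(W_\rho))\to0$ in probability. By Proposition~\ref{prop:W}, $W_\rho\to_w\sigma B$. The random map $\Gamma$ is $1$-Lipschitz, is independent of $W_\rho$, and has a law that does not depend on $\rho$. Hence $\Gamma(W_\rho)\to_w\Gamma(\sigma B)=\widehat Z$.
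\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:BM} and~\ref{thm:log}]
By~\eqref{eq:tail}, $m(S)$ is bounded by a positive power of $\rho$. Choose $\gamma\le\frac1{200}$ such that $\rho^{-\gamma}m(S)\to0$. Let
\[
\widetilde J(t)=\sum_{0\le t_i\le t}Q_i\Delta(\tilde b_i),
\]
summed over near swimmers. By Proposition~\ref{prop:coupling}, \eqref{eq:P} and~\eqref{eq:loops}, with probability tending to $1$,
\begin{equation}\label{eq:final}
|X-W-\widetilde J|_\infty\ll1+\max_i\tau(\tilde b_i).
\end{equation}
Put $v'=T$ in the axial case and $v'=T\log R$ otherwise. In both cases $v'\ge T$ and $v'\to\infty$. For each $\delta>0$,
$\P(\max_i\tau(\tilde b_i)>\delta\sqrt{v'})\ll Tm(\delta\sqrt{v'})\to0$.
So the right-hand side of~\eqref{eq:final} is $o(\sqrt{v'})$ in probability.

Since $|\Delta|\ll\tau$, condition~\eqref{eq:tail} implies that $\Delta$ is locally square integrable. By Lemma~\ref{lem:dipole},
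\[
\frac T{v'}\int_U|\Delta|^2\,db\to\kappa',\qquad
\kappa'=\begin{cases}\int_{\R^2}|\Delta|^2\,db<\infty&\text{in the axial case,}\\ \Lambda&\text{otherwise.}\end{cases}
\]
The process $\widetilde J(L\,\cdot)/\sqrt{v'}$ is a centred, rotationally invariant compound Poisson process, and its covariance at time $1$ tends to $\frac13\kappa'\,\id$. Since $\Delta$ is bounded outside a compact set, the Lindeberg condition
\[
\frac T{v'}\int_{|\Delta|>\delta\sqrt{v'}}|\Delta|^2\,db\to0
\]
holds for each $\delta>0$. So the value at time $1$ is asymptotically normal. For L\'evy processes, convergence in law at time $1$ implies convergence in the Skorokhod space~\cite[Corollary~VII.3.6]{JS}. Thus $\widetilde J(L\,\cdot)/\sqrt{v'}\to_w\sqrt{\kappa'/3}\,B$.

Now combine this with Proposition~\ref{prop:W} and the independence of $W$ and $\widetilde J$. In the axial case $v=v'=\rho L$, and the limiting variance of each coordinate at time $1$ is $\frac13(\kappa+\kappa')=2D$. In the other case $\kappa=\kappa'=\Lambda$ and $v+v'=\rho L\log L$. Along any subsequence on which $v/(v+v')$ converges, the limit is therefore $\sqrt{\Lambda/3}\,B$. Since $X$ and the limits are continuous, the convergence holds in $C([0,1],\R^3)$.
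\end{proof}

\section{Decorated paths and variation -- Proofs}
\label{sec:paths-pf}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\mathcal D_j$ be the partition of $[0,L]$ into intervals of length $h_j=2^{-j}L$. Up to its endpoints, every subinterval of $[0,L]$ is a union of nonoverlapping dyadic intervals, with at most two from each $\mathcal D_j$. By continuity of $H$ and Minkowski's inequality,
\[
|H|_{p\var}\le2\sum_{j\ge0}\Big(\sum_{I\in\mathcal D_j}\|H(I)\|^p\Big)^{1/p},
\]
where $H(I)$ is the increment over $I$. By Jensen's inequality, the $j$'th term has expectation at most
\[
\sigma2^{j/p}\min\{h_j^{1/2},h_j\}=\sigma L^{1/p}\min\{h_j^{1/2-1/p},h_j^{1-1/p}\}.
\]
Since $\frac12<\frac1p<1$, the sum of these minima over $j$ is bounded independently of $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
Almost surely, the $t_i$ are distinct and every $\tau(b_i)$ is finite. So each $\Gamma_r(h)$ is a continuous curve. By Lemma~\ref{lem:dipole}, $|\Delta(b)|\ll|b|^{-2}$ for $|b|\ge r_0$. Thus, for $r'\ge r\ge r_0$, the process $J_{r'}-J_r$ is a centred martingale in each of $t$ and $r'$, with variance $O(r^{-2})$. Two applications of Doob's inequality give
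\[
\E\sup_{r'\ge r}|J_{r'}-J_r|_\infty^2\ll r^{-2}.
\]
Hence $J_r$ converges uniformly almost surely, and its limit is a L\'evy process.

At any point of the enlarged interval, at most one $\mathsf s_i$ is finite. Also $|\xi_b|_\infty\ll r^{-1}$ for $b\notin U_r$. In this common parametrisation, we therefore have
\[
|\Gamma_{r'}(h)-\Gamma_r(h)|_\infty\le|J_{r'}-J_r|_\infty+O(r^{-1}).
\]
So $\Gamma_r(h)$ converges uniformly to a continuous curve, at a rate independent of $h$. The Lipschitz bound holds for each $\Gamma_r$ and passes to the limit.
\end{proof}

\end{document}
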